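\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[Infinitely many symplectic rational blow-downs]{Infinitely many symplectic rational blow-downs along one Seifert fibered 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symplectic rational blow-down, Liouville fillings, Luttinger surgery}

\begin{abstract}
We give six non-rational star-shaped plumbing graphs, each of which can be blown down symplectically using infinitely many different rational homology disks. In particular, the Brieskorn sphere $\Sigma(2,3,13)$ has a Liouville rational homology disk filling with first homology $\Z/k$ for every $k\geq 1$.
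\end{abstract}
\maketitle

\section{Introduction}

In a rational blow-down, the neighbourhood of a configuration of spheres in a $4$--manifold is exchanged for a rational homology disk. For the linear configurations of Fintushel--Stern \cite{FS1} and Park \cite{Pa}, Symington \cite{Sy} carried out the exchange symplectically. Gay and Stipsicz \cite{GS} did the same for the star-shaped families $\mathcal W$, $\mathcal N$ and $\mathcal M$ of \cite{SSW}. By later work \cite{GS2,PS}, any smoothing of a singularity can replace a neighbourhood of the corresponding configuration. The singularities with rational homology disk smoothings are now classified \cite{BS,BPSS}, and Beke, Plamenevskaya and Starkston \cite{BPS} have found further symplectic blow-downs which do not come from smoothings.

All the graphs just mentioned belong to rational singularities. Their boundaries are $L$--spaces, a fact which is central in \cite{GS}. It also forces the order of the first homology of any symplectic rational homology disk filling to be determined by the graph (Remark~\ref{r:rational}). Much less is known for other graphs. For instance, Alfieri, Cavallo and Matkovi\v c \cite{ACM} exclude such fillings for the Milnor fillable structures of all Brieskorn spheres except $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ and $\Sigma(2,3,6n+1)$, and leave these cases open.

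In this paper we extend the theorem of \cite{GS} to six non-rational graphs. For each of them there turn out to be infinitely many disks to choose from.

\begin{defn}\label{d:graphs}
To $p=1,2,3$ associate the triples $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ and the numbers $d=6,4,3$, respectively. Choose an entry $b$ of the triple, call the other entries $a,a'$, and put $m=d/b$. Let $\Theta_{p,b}$ be the graph
\[
\begin{array}{ccccccc}
\overset{-a}{\bullet}&\text{---}&\overset{-1}{\bullet}&\text{---}&
\overset{-(b+1)}{\bullet}&\text{---}&\overset{-(p+1)}{\bullet}\\
&&|&&&&\\
&&\underset{-a'}{\bullet}&&&&
\end{array}
\]
The set of these graphs is denoted by $\cE$. It has six elements:
\[
\begin{array}{c|cccccc}
(p,b)&(1,6)&(1,3)&(1,2)&(2,4)&(2,2)&(3,3)\\ \hline
(a,a')&(2,3)&(2,6)&(3,6)&(2,4)&(4,4)&(3,3)\\
m&1&2&3&1&2&1
\end{array}
\]
Note that $1/a+1/a'+1/b=1$ and $a+a'+b=12-p$. For $\Gamma\in\cE$ we write $Y_\Gamma$ for the oriented boundary of the plumbing. For $\Gamma=\Theta_{1,6}$ this is $\Sigma(2,3,13)$.
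\end{defn}

\begin{thm}\label{t:main}
Let $\Gamma\in\cE$, and let $S_i$ be symplectic spheres in a symplectic $4$--manifold $(X,\omega)$ which meet $\omega$--orthogonally according to $\Gamma$. Then $\bigcup S_i$ has a tubular neighbourhood $S_\Gamma$ with the following property. For every $k\geq 1$ there is a rational homology disk $B_{\Gamma,k}$ with
\[
|H_1(B_{\Gamma,k};\Z)|=kpm
\]
such that $\omega$ extends from $X-\operatorname{int}S_\Gamma$ to a symplectic form on
\[
X_{\Gamma,k}=(X-\operatorname{int}S_\Gamma)\cup B_{\Gamma,k}.
\]
If $X$ is compact, the manifolds $X_{\Gamma,k}$ represent infinitely many homotopy types.
\end{thm}

The graphs in $\cE$ are negative definite. They are not rational, since they have a trivalent $(-1)$--vertex. So no $B_{\Gamma,k}$ is a Milnor fiber \cite[Proposition~2.3]{SSW}, and $Y_\Gamma$ is not an $L$--space \cite{Ne}. The same vertex puts $\cE$ outside the combinatorial classification of \cite{SSW}, on which the symplectic obstructions of \cite{BS} are based.

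The first contact $3$--manifolds with infinitely many rational homology disk fillings were found recently by Ozbagci \cite{Oz}. His fillings are Stein, so the order of their first homology is determined by the boundary. We know of no earlier example which is the link of a singularity, and of none in which this order is unbounded.

As in \cite{GS}, the proof has three ingredients:
\begin{enumerate}
\item an $\omega$--convex neighbourhood of the spheres;
\item a convex symplectic structure on each $B_{\Gamma,k}$;
\item a contactomorphism between the two boundaries.
\end{enumerate}
For (1) we quote \cite[Theorem~2.1]{GS}. For (3) we use the classification of fillable contact structures by Cavallo and Matkovi\v c \cite{CM}.

The new step is (2). We obtain $B_{\Gamma,k}$ as the complement of ten symplectic spheres in a closed manifold. This manifold is glued from a piece of a rational elliptic surface and the product of a trefoil exterior with a circle. The pieces are those of knot surgery \cite{FS2}. Closing up a surface in the knot exterior by vanishing disks is an idea of Fintushel and Stern \cite{FS3}, and the Lagrangian torus which produces the parameter $k$ is of the kind studied in \cite{FS4}. The point is to choose the gluing so that a clasp disk of the trefoil closes up to an \emph{embedded symplectic} sphere which misses that torus.

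\section{Rational homology disks with large first homology}

Throughout this section $\Gamma=\Theta_{p,b}\in\cE$, and homology has integer coefficients.

\begin{thm}\label{t:disks}
For every $k\geq1$ there is a Liouville domain $B_{\Gamma,k}$ with oriented boundary $Y_\Gamma$ which is a rational homology disk and satisfies
\[
|H_1(B_{\Gamma,k})|=kpm,\qquad
H_1(B_{\Gamma,k})/\operatorname{im}H_1(Y_\Gamma)\cong\Z/k .
\]
\end{thm}

Let $\Gamma^*$ be the star-shaped graph with central weight $-2$ and legs
\[
\big((-2)^{a-1}\big),\qquad \big((-2)^{a'-1}\big),\qquad
\big((-2)^{b-1},\,-3,\,(-2)^{p-1}\big).
\]
Exponents denote repetition, and the legs are read from the centre. This graph has ten vertices. If $n=(b+1)(p+1)-1$, the long legs of $\Gamma$ and $\Gamma^*$ have continued fractions $n/(p+1)$ and $n/(n-p-1)$. The other legs are complementary as well, and the central weights add up to $-3$. Hence the plumbing on $\Gamma^*$ has boundary $-Y_\Gamma$.

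Deleting the last $p$ vertices of the long leg leaves the affine diagram $\widetilde E_{9-p}$. This is the graph of a Kodaira fiber of type $II^*$, $III^*$ or $IV^*$. Its fiber class $f$ is orthogonal to every vertex of $\Gamma^*$ except the $(-3)$--vertex, which it meets $m$ times. Replacing a basis vector of multiplicity one by $f$, we find
\begin{equation}\label{e:det}
|\det\Gamma^*|=m^2\,|\det E_{9-p}|\,|\det A_{p-1}|=(pm)^2 .
\end{equation}
This computation does not use the weight of the $(-3)$--vertex. Since $f^2=0$, the graph $\Gamma^*$ is not negative definite.

Theorem~\ref{t:disks} follows from a statement about closed manifolds.

\begin{prop}\label{p:closed}
For every $k\geq1$ there is a closed symplectic $4$--manifold $Z_k$ with $\chi(Z_k)=12$ and $H_1(Z_k)\cong\Z/k$ which contains symplectic spheres meeting transversely and positively according to $\Gamma^*$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:disks} from Proposition~\ref{p:closed}]
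We use a theorem of Li and Mak \cite[Theorem~1.3]{LM}. It applies to a connected configuration of symplectic surfaces with positive transverse intersections whose intersection form is not negative definite, provided the symplectic form is exact on the boundary of its plumbing. It says that, after a deformation of the symplectic form, the configuration has a plumbing neighbourhood $\nu$ with concave boundary. Exactness holds here because $Y_\Gamma$ is a rational homology sphere, by \eqref{e:det}. So $B=Z_k-\operatorname{int}\nu$ is a strong convex filling with boundary $Y_\Gamma$.

We have $b_1(Z_k)=0$ and $b_2(Z_k)=10=b_2(\nu)$. By Mayer--Vietoris, $B$ is a rational homology disk. As $H^2(B;\R)=0$ and $H^1(Y_\Gamma;\R)=0$, the Liouville form near $\partial B$ extends over $B$. As $\nu$ is simply connected, $H_1(B)/\operatorname{im}H_1(Y_\Gamma)\cong H_1(Z_k)$.

Finally, consider the exact sequence
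\[
H_2(Z_k)\to H^2(\nu)\to H_1(B)\to H_1(Z_k)\to0 .
\]
The image of the first map is a unimodular lattice lying between $H_2(\nu)$ and its dual. By \eqref{e:det} it has index $pm$ in the dual. Hence $|H_1(B)|=kpm$.
\end{proof}

The manifold $Z_k$ is made of two pieces glued along $T^3=\R^3/\Z^3$, with coordinates $(x,y,z)$. The $(-3)$--sphere consists of a pair of pants in one piece and three disks in the other. Near $T^3$ the symplectic forms will be invariant under translations of $T^3$. Relative first Chern classes always refer to the translation invariant trivialization of the tangent bundle there.

\begin{lem}\label{l:pants}
For every $m,k\geq1$ there are a compact symplectic $4$--manifold $(M_k,\omega)$ with boundary $T^3$ and a properly embedded symplectic pair of pants $P\subset M_k$ with the following properties.
\begin{enumerate}
\item In a collar $(-\epsilon,0]\times T^3$ we have $\omega=dt\wedge\alpha+\beta$, where $\alpha$ and $\beta$ are constant forms on $T^3$, and $P=(-\epsilon,0]\times(\gamma_1\cup\gamma_2\cup\gamma_3)$. The $\gamma_i$ are disjoint straight circles which, oriented as $\partial P$, have directions
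\[
(1,0,0),\qquad(0,1,0),\qquad(0,1,m).
\]
The form $\alpha$ is positive on these three vectors, and their sum $w$ spans $\ker\beta$.
\item The relative first Chern class takes the value $-1$ on $P$.
\item $\chi(M_k)=0$ and $H_1(M_k)/\operatorname{im}H_1(T^3)\cong\Z/k$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The trefoil exterior.} Let $\mathbb D\subset\C$ be the closed unit disk. For $j=2,3$ put
\[
N_j=(\mathbb D\times\R/\Z)\big/\big((\zeta,h)\sim(e^{2\pi i/j}\zeta,\,h+1/j)\big).
\]
Let $I\subset\partial\mathbb D$ be a short arc centred at $1$. Glue $N_2$ to $N_3$ along $I\times\R/\Z$, reversing $I$ and preserving $h$. The result $N$ is a trefoil exterior. It is Seifert fibered over a disk $O$ with cone points of orders $2$ and $3$. The form $dh$ is defined on all of $N$, and the area form of $\mathbb D$ induces a closed $2$--form $\Omega$ on $N$ with $\Omega\wedge dh\neq0$.

\emph{An immersed pair of pants.} Choose an odd function $u\colon\mathbb D\to[-1,1]$ which equals $1$ near $I$, vanishes transversely exactly on the imaginary axis, and is non-increasing along the upper half of $\partial\mathbb D$. Take the images of the following five graphs over $\mathbb D$:
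\[
\text{in }N_2:\quad h=0,\quad h=\tfrac14+\tfrac u{12},\quad h=\tfrac14-\tfrac u{12};
\qquad
\text{in }N_3:\quad h=0,\quad h=\tfrac16 .
\]
Label the arc $I\times\{j/6\}$ by $j\in\Z/6$. The three disks in $N_2$ contain the arcs $\{0,3\}$, $\{2,4\}$, $\{1,5\}$. The two disks in $N_3$ contain the arcs $\{0,2,4\}$, $\{1,3,5\}$. So the five disks fit together to an immersion $\iota\colon P\to N$ of a connected surface with $\chi(P)=-1$. It is transverse to the Seifert fibers, and we orient $P$ by $\Omega$.

Travel once around $\partial O$. Over $N_2$ the labels are permuted by $(0\,3)(2\,4)(1\,5)$, and over $N_3$ they decrease by $2$. The composite is $(0\,1\,3\,4)(2)(5)$. Hence $P$ is a pair of pants. We denote its boundary circles by $c_1,c_2,c_3$, in the order of these cycles.

The only self-intersection of $\iota$ is the arc $\{u=0\}$ in which the two tilted disks cross. At one end of this arc $c_1$ crosses $c_2$, and at the other $c_1$ crosses $c_3$. Thus $c_2,c_3$ are disjoint parallel curves on $\partial N$, and $c_1$ meets each of them once. Also, $dh\geq0$ along $c_1$ and $dh\leq0$ along $c_2$ and $c_3$.

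\emph{Lifting to an embedding.} Let $M=N\times S^1$, with coordinate $s\in\R/\Z$ on the second factor. The double arc has two disjoint preimages in $P$, and cutting along them turns $P$ into a disk. Hence there is a map $\sigma\colon P\to\R/\Z$ which has degrees $-m,0,m$ on $c_1,c_2,c_3$ and takes different values at the two preimages of every double point. Indeed, we may prescribe $\sigma$ on the boundary and on the two arcs, and it then extends because the degrees add up to zero. The map $(\iota,\sigma)$ embeds $P$ in $M$, transversely to the torus fibers of $M\to O$.

We next straighten $\partial P$ through links transverse to these fibers. Let $\varphi$ be the angular coordinate on $\partial O$. In the universal cover of $\partial N$, each lift of a $c_i$ is the graph of a function $h(\varphi)$ which is linear plus periodic. Deform the periodic part linearly to its mean value. Lifts of equal slope stay disjoint. By the monotonicity noted above, a lift of $c_1$ always crosses a lift of $c_2$ or $c_3$ exactly once, transversely. So the pattern of crossings does not change, and we can carry $\sigma$ along, keeping its values at the crossings.

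Now deform $\sigma|_{c_1}$ to a linear map, adding constants to $\sigma|_{c_2}$ and $\sigma|_{c_3}$ so that the differences at the two crossings stay fixed. Then deform $\sigma|_{c_2}$ and $\sigma|_{c_3}$ to linear maps relative to the crossings. Insert the trace of the whole isotopy in a collar of $M$. The boundary of $P$ now consists of straight circles $\gamma_1,\gamma_2,\gamma_3$. The classes of $\gamma_1$, $\gamma_2$ and the $s$--circle form a basis of $H_1(\partial M)$, in which $\gamma_3=(0,1,m)$.

\emph{The symplectic form.} Put $\omega=R\,\Omega+dh\wedge ds$. Since $\Omega|_P>0$, the surface $P$ is symplectic for large $R$. In a suitable collar $\Omega=dt\wedge d\varphi$, so $\alpha=R\,d\varphi$ and $\beta=dh\wedge ds$. The closed forms $dh$ and $ds$ are defined on $M$, so they vanish on $w=[\partial P]$. This proves (1) for $M$.

The normal bundle of $P$ is the tangent bundle of the torus fibers, and it is trivialized by $\partial_s$. So the relative Chern number of $P$ is $\chi(P)=-1$, which is (2).

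\emph{Luttinger surgery.} The map $6h\colon N\to\R/\Z$ is a fibration. Its fiber $\Sigma=\{h\in\frac1{12}+\frac16\Z\}$ is a punctured torus. It consists of three disks in $N_2$ and two disks in $N_3$, glued according to the complete bipartite graph $K_{3,2}$. Of these five disks, only $\{h=\frac14\}\subset N_2$ meets $\iota(P)$. The $4$--cycle of $K_{3,2}$ which avoids this disk gives a simple closed curve $\ell\subset\Sigma$ disjoint from $\iota(P)$. The torus $T=\ell\times S^1$ is Lagrangian and disjoint from $P$.

The monodromy $\psi$ of $\Sigma$ is translation of $h$ by $\frac16$. It has trace $1$ on $H_1(\Sigma)$, as $N$ is a trefoil exterior. It permutes the three disks in $N_2$ cyclically, so $\ell$ and $\psi(\ell)$ are different $4$--cycles and form a basis of $H_1(\Sigma)$. If $\tau_\ell$ is the Dehn twist along $\ell$, it follows that $\psi\tau_\ell^{\,j}$ has trace $1\pm j$.

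Parallel copies of $\ell$ in $\Sigma$ give the Lagrangian framing of $T$. So Luttinger surgery on $T$ in the direction of $\ell$, with coefficient $j$, replaces $N$ by the mapping torus of $\psi\tau_\ell^{\pm j}$. The new manifold is symplectic, and the form is unchanged outside a small neighbourhood of $T$ \cite{Lu,ADK}. In particular (1) and (2) persist.

The quotient of the new first homology by the image of $H_1(T^3)$ is the cokernel of $\psi\tau_\ell^{\pm j}-1$ on $H_1(\Sigma)$. This matrix is a rank one perturbation of the unimodular matrix $\psi-1$, so its cokernel is cyclic. Its determinant is $1\mp j$. Choosing $j$ so that this equals $k$ gives $M_k$.
\end{proof}

In the other piece we use the fibration of $T^3$ by the coordinate $z$. The circles $\gamma_1$ and $\gamma_2$ lie in fibers and will be vanishing cycles, while $\gamma_3$ is an $m$--strand braid. The next lemma says that this braid becomes periodic once the Dehn twists are inserted. It is here that we need $\Gamma\in\cE$.

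\begin{lem}\label{l:periodic}
Let $(p,m)$ be as in Definition~\ref{d:graphs}. In $T^2=\R^2/\Z^2$ let $Q=\{(0,j/m):j\in\Z\}$ and $\rho(x,y)=(x,y+1/m)$. Let $\tau_1,\tau_2$ be Dehn twists of the same handedness along a horizontal and a vertical circle, both disjoint from $Q$. Then there is an isotopy $\Phi_t$ from $\tau_1\tau_2^{\,p}\rho$ to a linear map of order $d$, together with an isotopy $Q_t$ of $Q$ such that each $Q_t$ is an orbit of $\Phi_t$ with $m$ points.
\end{lem}

\begin{proof}
After reflecting $x$ if necessary, we may assume that $\tau_1$ acts on homology by $(x,y)\mapsto(x+y,y)$. Consider the following points $(x_j,y_j)\in\R^2$, $j=1,\dots,m$:
\[
\begin{array}{ll}
m=1:&(-\frac1p,0);\\[2pt]
(p,m)=(1,2):&(-\frac23,-\frac13),\ (-\frac13,\frac13);\\[2pt]
(p,m)=(1,3):&(-\frac12,-\frac12),\ (-\frac12,0),\ (0,\frac12);\\[2pt]
(p,m)=(2,2):&(-\frac12,-\frac12),\ (0,\frac12).
\end{array}
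\]
In each case they are distinct in $T^2$, we have $y_1\leq\dots\leq y_m\leq y_1+1$, and
\begin{equation}\label{e:orbit}
\begin{aligned}
y_{j+1}&=y_j-px_j, & x_{j+1}&=x_j+y_{j+1}\quad(j<m),\\
y_1+1&=y_m-px_m, & x_1&=x_m+y_1 .
\end{aligned}
\end{equation}

Put $y_j^t=ty_j+(1-t)j/m$. For $t<1$ we have $y_1^t<\dots<y_m^t<y_1^t+1$. Let $f_t$ be the piecewise linear function with these break points which satisfies $f_t(y_j^t)=ty_j$ and $f_t(y+1)=f_t(y)+1$. As $t\to1$ it converges uniformly to $f_1(y)=y$. Define homeomorphisms of $T^2$ by
\[
\Phi_t(x,y)=\big(x+f_t(y'),\,y'\big),\qquad y'=y-px+\frac{1-t}m .
\]
By \eqref{e:orbit}, the $m$ distinct points $(tx_j,y_j^t)$ form an orbit $Q_t$ of $\Phi_t$, and $Q_0=Q$.

The shear $(x,y)\mapsto(x,y-px)$ is isotopic to $\tau_2^{\,p}$ relative to the circle $x=0$. The function $f_0$ vanishes on $[1/m,1]$ and increases by one across the remaining gap of $Q$. All gaps are equivalent under $\rho$, so we may assume that the horizontal circle lies in this one. Then $\Phi_0$ is isotopic to $\tau_1\tau_2^{\,p}\rho$ relative to $Q$. Finally, $\Phi_1$ is linear with determinant $1$ and trace $2-p$, so it has order $d$.
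\end{proof}

\begin{lem}\label{l:cap}
Let $\alpha,\beta,\gamma_i$ be as in Lemma~\ref{l:pants}. There is a compact symplectic $4$--manifold $(E,\omega)$ with a boundary collar $[0,\epsilon)\times T^3$ on which $\omega=dt\wedge\alpha+\beta$, and with the following properties.
\begin{enumerate}
\item $E$ contains symplectic spheres forming a Kodaira fiber $F$ of type $\widetilde E_{9-p}$, and a disjoint chain $L_1,\dots,L_{p-1}$ of Lagrangian spheres.
\item The cylinders $[0,\epsilon)\times\gamma_i$ extend to disjoint embedded disks $\Delta_i$ on which $\omega$ is non-negative.
\item The disk $\Delta_3$ meets $F$ in one point, transversely and positively, on the last sphere of a leg of length $b-1$. If $p>1$, the disk $\Delta_2$ meets $L_1$ transversely in one point. The disks meet the spheres nowhere else.
\item $H_1(E)=0$, $\chi(E)=12$, and the relative first Chern class of $E$ vanishes.
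\end{enumerate}
\end{lem}

\begin{proof}
\emph{Changing the fibration.} Let $\alpha_t$, $0\leq t\leq1$, be a path of convex combinations of $\alpha$ and $dz$, equal to $\alpha$ near $0$ and to $dz$ near $1$. Both $\alpha$ and $dz$ are positive on $w$, which spans $\ker\beta$. Hence $dt\wedge\alpha_t+\beta$ is symplectic on $[0,1]\times T^3$. It is non-negative on the cylinders over $\gamma_1,\gamma_2$ and positive on the cylinder over $\gamma_3$. Near $t=1$ the map $(t,z)$ is a flat symplectic torus fibration, and the first two cylinders are Lagrangian.

\emph{Adding critical points.} The disjoint circles $\gamma_1$ and $\gamma_2$ lie in different fibers. At these two fibers of $\{t=1\}$, form the boundary sum with standard symplectic Lefschetz fibrations over disks \cite[Section~1]{Se}. The first has one critical point, with vanishing cycle $\gamma_1$. The second has $p$ critical points, all with vanishing cycle $\gamma_2$. We take them to be products outside thin annuli around the vanishing cycles, chosen disjoint from $\gamma_3$. Call the result $V$.

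The cylinders over $\gamma_1$ and $\gamma_2$ close up along Lagrangian thimbles, giving $\Delta_1$ and $\Delta_2$. The matching spheres between consecutive critical points of the second fibration are the $L_i$. The cylinder over $\gamma_3$ extends through the product regions as an unbranched multisection of degree $m$, disjoint from all of these.

The circle $\gamma_3$ meets each fiber in $m$ equally spaced points of a vertical circle, and these are shifted by one step as $z$ goes around. So the outer boundary of $V$, with the multisection marked, has monodromy conjugate to $\tau_1\tau_2^{\,p}\rho$. The direction of the shift does not matter, as we may conjugate by $-\mathrm{id}$. Neither does the order of the factors, since $\rho$ commutes with $\tau_2$. By Lemma~\ref{l:periodic}, we may take this monodromy to be linear of order $d$, with the marked points forming an orbit of length $m$. It is the monodromy of a Kodaira fiber of type $II$, $III$ or $IV$, and so is inverse to that of type $II^*$, $III^*$ or $IV^*$.

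\emph{Adding the fiber $F$.} Let $\mathbb E$ be an elliptic curve with an automorphism of order $d$. Let $C$ be the minimal resolution of $(\mathbb E\times\mathbb D)/(\Z/d)$, where the generator acts by
\[
(\xi,\zeta)\mapsto(e^{2\pi i/d}\xi,\ e^{-2\pi i/d}\zeta).
\]
The quotient has singularities $A_{a-1}$, $A_{a'-1}$, $A_{b-1}$, and the central fiber $F$ of $C$ is of type $\widetilde E_{9-p}$. A point $\xi$ whose orbit has length $m$ has stabilizer of order $b$. The proper transform of the image of $\{\xi\}\times\mathbb D$ is a holomorphic disk. It meets $F$ once, transversely, on the last sphere of the corresponding $A_{b-1}$ chain.

By the previous step, we can glue $C$ to $V$ by a fiber preserving diffeomorphism over an annulus which matches this disk with the multisection. This defines $E$, its projection $\pi$ to a disk, and $\Delta_3$.

\emph{The symplectic form.} Scale a K\"ahler form on $C$ so that the fibers of $C$ and $V$ have equal area. The monodromy over the annulus has no eigenvalue $1$, so real second cohomology there is detected by the fiber. The two forms therefore differ by an exact form over the annulus. Cutting off its primitive by a function on the base gives a closed form $\eta$ on $E$ which is positive on the fibers over the annulus and agrees with the given forms elsewhere.

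Following Thurston \cite{Th}, put $\omega=\eta+\pi^*\kappa$. Here $\kappa$ is a non-negative $2$--form on the base, supported where $\pi$ is a symplectic fibration, and large over the gluing annulus and the two Lefschetz disks. Then $\omega$ is symplectic, and so are $\Delta_3$ and the components of $F$. The thimbles and the $L_i$ lie over arcs, so they remain Lagrangian. This proves (1)--(3).

\emph{Invariants.} The fibration has no multiple fibers, and $\gamma_1,\gamma_2$ generate the first homology of a regular fiber. So $H_1(E)=0$. Also $\chi(E)=(1+p)+(11-p)=12$.

Gluing in $T^2\times\mathbb D$, and splitting $F$ into nodal fibers, gives a genus one Lefschetz fibration over $S^2$ with twelve critical points. This is the elliptic fibration of the rational surface (see \cite[Chapter~8]{GoS}), in which a regular fiber is an anticanonical divisor. A $2$--form with a logarithmic pole along that fiber trivializes the canonical bundle of its complement. On the boundary $T^3$ this is the translation invariant trivialization. Almost complex structures compatible with the fibration are all homotopic, so the relative first Chern class of $E$ is zero.
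\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:closed}]
Let $Z_k=M_k\cup_{T^3}E$. This is a closed symplectic manifold with $\chi(Z_k)=12$. By Mayer--Vietoris,
\[
H_1(Z_k)\cong H_1(M_k)/\operatorname{im}H_1(T^3)\cong\Z/k .
\]
The surface $S=P\cup\Delta_1\cup\Delta_2\cup\Delta_3$ is an embedded sphere. Orient the $L_i$ so that all intersections in $F\cup S\cup L_1\cup\dots\cup L_{p-1}$ are positive. These ten spheres meet according to $\Gamma^*$, except that $S\cdot S$ has not yet been computed. The form $\omega$ is non-negative on each of them.

By \eqref{e:det}, the ten homology classes are linearly independent. So there is a closed $2$--form with positive integral over every sphere. The spheres meet transversely, so after adding an exact form we may assume that it restricts to a positive area form on each (compare \cite[Lemma~1.6]{Go}). Adding a small multiple of it to $\omega$ makes all ten spheres symplectic.

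By Lemma~\ref{l:pants}(2) and Lemma~\ref{l:cap}(4), $\langle c_1(Z_k),S\rangle=-1$. The adjunction formula now gives $S\cdot S=-3$.
\end{proof}

\section{Fillable contact structures on the boundaries}

Since $Y_\Gamma$ is not an $L$--space, the criterion of \cite[Theorem~3.1]{GS} is not available. We use instead the invariant
\[
\theta(\xi)=c_1^2(W)-3\sigma(W)-2\chi(W)
\]
of a contact structure $\xi$ on a rational homology sphere. Here $W$ is any almost complex $4$--manifold whose boundary has $\xi$ as its field of complex tangencies.

We first compute the square of the canonical class $K$ of the plumbing on $\Gamma$. This class is defined by $K\cdot v=-2-v\cdot v$ for all vertices $v$. Order the vertices by their weights $-1,-a,-a',-(b+1),-(p+1)$. Using $1/a+1/a'+1/b=1$, one checks that $-K$ has coefficients
\[
b+2,\qquad 1+\frac ba,\qquad 1+\frac b{a'},\qquad 2,\qquad 1 .
\]
Therefore
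\begin{equation}\label{e:K}
K^2=7-p-(a+a'+b)=-5 .
\end{equation}

Blow down $(-1)$--spheres in the plumbing for as long as possible. The result is a $2$--handlebody $W_\Gamma$ on a framed link whose components are unknots or right-handed trefoils. We need the following part of the classification of Cavallo and Matkovi\v c. It is \cite[Theorem~1.1 and Proposition~5.1]{CM}, in the form used in \cite[Section~2]{ACM}.

\begin{thm}\label{t:CM}
Every symplectically fillable contact structure on $Y_\Gamma$ is obtained by Legendrian surgery on a Legendrian realization of this framed link. Its isotopy class is determined by the rotation numbers of the components.
\end{thm}

The next argument is the one applied to Brieskorn spheres in \cite{ACM}.

\begin{prop}\label{p:contact}
Let $\Gamma\in\cE$, and let $\xi_1,\xi_2$ be symplectically fillable contact structures on $Y_\Gamma$ with $\theta(\xi_1)=\theta(\xi_2)=-2$. Then $\xi_1$ is isotopic to $\xi_2$, possibly after reversing its coorientation.
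\end{prop}

\begin{proof}
Let $A$ be the linking matrix of the link, and let $n$ be its size. Put $q_i=2g_i-2-A_{ii}$, where $g_i$ is the genus of the $i$th component. The vector $q$ represents the canonical class of $W_\Gamma$. The sum $K^2+b_2$ is unchanged by blowing down, so \eqref{e:K} gives $q^TA^{-1}q=-n$. In particular $q\neq0$.

Let $r$ be the vector of rotation numbers of a Legendrian realization. Bennequin's inequality gives $|r_i|\leq q_i$. The corresponding contact structure has
\[
\theta=r^TA^{-1}r+n-2 .
\]
The matrix $A$ is negative definite and irreducible, with non-negative entries off the diagonal. So every entry of $A^{-1}$ is negative. Hence $r^TA^{-1}r\geq q^TA^{-1}q$, with equality only if $r_ir_j=q_iq_j$ for all $i,j$. Thus $\theta=-2$ forces $r=\pm q$.

By Theorem~\ref{t:CM}, there are at most two isotopy classes with $\theta=-2$. Reversing the coorientation preserves fillability and $\theta$, and it changes the sign of the first Chern class of the Stein structure on $W_\Gamma$. As $q\neq0$, it changes the isotopy class, by the theorem of Lisca and Mati\'c \cite{LiM}. So it interchanges the two classes.
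\end{proof}

\section{The proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \cite[Theorem~2.1]{GS}, symplectic spheres which meet $\omega$--orthogonally according to a negative definite star-shaped graph have an $\omega$--convex tubular neighbourhood $S_\Gamma$. Let $\xi_1$ be the contact structure on its boundary. The spheres satisfy the adjunction equality, so $c_1(S_\Gamma)=-K$. By \eqref{e:K},
\[
\theta(\xi_1)=-5+15-12=-2 .
\]

Let $B_{\Gamma,k}$ be the Liouville domain of Theorem~\ref{t:disks}, and let $\xi_2$ be the contact structure on its boundary. Since $B_{\Gamma,k}$ is a rational homology disk, $\theta(\xi_2)=-2$.

Changing the sign of the Liouville form of $B_{\Gamma,k}$ preserves its orientation and reverses the coorientation of $\xi_2$. So by Proposition~\ref{p:contact} we may assume that $\xi_1$ and $\xi_2$ are isotopic as cooriented contact structures. Scale the form on $B_{\Gamma,k}$ down and attach a piece of the symplectization. It then glues to $\omega$ on $X-\operatorname{int}S_\Gamma$, as in \cite{Et}.

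For the last assertion, observe that $H_1(X_{\Gamma,k})$ maps onto
\[
H_1(B_{\Gamma,k})/\operatorname{im}H_1(Y_\Gamma)\cong\Z/k .
\]
The image of the finite group $H_1(B_{\Gamma,k})$ already maps onto this quotient. So the torsion subgroup of $H_1(X_{\Gamma,k})$ has order at least $k$. For compact $X$ these subgroups are finite, and hence infinitely many of them are distinct.
\end{proof}

\begin{rem}
Every graph in $\cE$ occurs in simply connected examples. Take a simply connected elliptic surface with a fiber of type $II$, $III$ or $IV$, according as $p=1,2$ or $3$. Blow up until the fiber has normal crossings; its graph then has central weight $-1$ and leaves $-a,-a',-b$. Blow up a general point of the $(-b)$--curve, and then $p$ general points of the new exceptional curve. A small isotopy makes the intersections $\omega$--orthogonal \cite[Lemma~2.3]{Go}.
\end{rem}

\begin{rem}\label{r:rational}
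Nothing similar happens for rational graphs, and in particular for those of \cite{GS}. Let $B$ be a symplectic rational homology disk filling of an $L$--space $Y$. If $H_1(Y)\to H_1(B)$ were not onto, a finite cover of $B$ would have several copies of $Y$ as its boundary. This is impossible by \cite[Theorem~1.4]{OS}. Surjectivity, together with Poincar\'e duality, gives $|H_1(B)|^2=|H_1(Y)|$. The same map is onto for every Stein filling, so $B_{\Gamma,k}$ admits no Stein structure when $k>1$.
\end{rem}

\begin{rem}
We have not classified the non-rational star-shaped graphs which can be blown down symplectically. Our construction needs one vanishing disk for each of two boundary circles of $P$, and it always produces a dual graph containing an elliptic fiber and a single $(-3)$--sphere. In particular it does not decide the cases $\Sigma(2,5,7)$, $\Sigma(3,4,5)$ and $\Sigma(2,3,6n+1)$ with $n\geq3$ from \cite{ACM}.
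\end{rem}

\begin{thebibliography}{BPSS}

\bibitem[ACM]{ACM} A. Alfieri, A. Cavallo and I. Matkovi\v c, \emph{Brieskorn spheres and rational homology ball symplectic fillings}, arXiv:2605.13812.

\bibitem[ADK]{ADK} D. Auroux, S. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003).

\bibitem[BPSS]{BPSS} M. Beke, H. Park, D. Shin and A. Stipsicz, \emph{Normal complex surface singularities with rational homology disk smoothings}, arXiv:2610.20991.

\bibitem[BPS]{BPS} M. Beke, O. Plamenevskaya and L. Starkston, \emph{An unexpected rational blowdown}, arXiv:2510.00115.

\bibitem[BS]{BS} M. Bhupal and A. Stipsicz, \emph{Weighted homogeneous singularities and rational homology disk smoothings}, Amer. J. Math. 133 (2011).

\bibitem[CM]{CM} A. Cavallo and I. Matkovi\v c, \emph{Fillable structures on negative-definite Seifert fibred spaces}, arXiv:2604.28174.

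\bibitem[Et]{Et} J. Etnyre, \emph{Symplectic convexity in low-dimensional topology}, Topology Appl. 88 (1998).

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth $4$--manifolds}, J. Differential Geom. 46 (1997).

\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Knots, links, and $4$--manifolds}, Invent. Math. 134 (1998).

\bibitem[FS3]{FS3} R. Fintushel and R. Stern, \emph{Double node neighborhoods and families of simply connected $4$--manifolds with $b^+=1$}, J. Amer. Math. Soc. 19 (2006).

\bibitem[FS4]{FS4} R. Fintushel and R. Stern, \emph{Invariants for Lagrangian tori}, Geom. Topol. 8 (2004).

\bibitem[GS]{GS} D. Gay and A. Stipsicz, \emph{Symplectic rational blow-down along Seifert fibered $3$--manifolds}, Int. Math. Res. Not. (2007); arXiv:math/0703370.

\bibitem[GS2]{GS2} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. 9 (2009).

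\bibitem[Go]{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem[GoS]{GoS} R. Gompf and A. Stipsicz, \emph{$4$--manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[LM]{LM} T.-J. Li and C. Y. Mak, \emph{Symplectic divisorial capping in dimension $4$}, J. Symplectic Geom. 17 (2019).

\bibitem[LiM]{LiM} P. Lisca and G. Mati\'c, \emph{Tight contact structures and Seiberg--Witten invariants}, Invent. Math. 129 (1997).

\bibitem[Lu]{Lu} K. Luttinger, \emph{Lagrangian tori in $\R^4$}, J. Differential Geom. 42 (1995).

\bibitem[Ne]{Ne} A. N\'emethi, \emph{Links of rational singularities, $L$--spaces and LO fundamental groups}, Invent. Math. 210 (2017).

\bibitem[Oz]{Oz} B. Ozbagci, \emph{Contact $3$--manifolds with infinitely many rational homology ball Stein fillings}, arXiv:2610.34381.

\bibitem[OS]{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

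\bibitem[PS]{PS} H. Park and A. Stipsicz, \emph{Smoothings of singularities and symplectic surgery}, J. Symplectic Geom. 12 (2014).

\bibitem[Pa]{Pa} J. Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. 56 (1997).

\bibitem[Se]{Se} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).

\bibitem[SSW]{SSW} A. Stipsicz, Z. Szab\'o and J. Wahl, \emph{Rational blowdowns and smoothings of surface singularities}, J. Topol. 1 (2008).

\bibitem[Sy]{Sy} M. Symington, \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. 1 (2001).

\bibitem[Th]{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976).

\end{thebibliography}

\end{document}
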